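# Online Circle Packing with Density 5/12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circles arrive one after another, and each must receive its final position in the unit square before the next one is revealed. We give a deterministic algorithm that succeeds whenever the circles have total area at most $5/12\approx0.4167$. The best earlier guarantee, due to Fekete, von Höveling and Scheffer, is $0.350389$, or $0.375898$ when very small circles are excluded. No guarantee above $0.5391$ is possible, even offline. Our main tool is a single placement rule for circles of all sizes. It also gives a worst-case optimal online algorithm for the $1\times b$ rectangle for every $b\ge1.86$, where $b\ge2.36$ was needed before.

## 1 Introduction

Placing circles in a container without overlap is a basic task in cutting, loading and layout; see the survey [3]. When orders must be served as they come in, the task is *online*: future circles are unknown, and a circle cannot be moved once it has been placed.

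Deciding whether given circles fit into a square is NP-hard [4], so one looks for sufficient conditions that are easy to test. The simplest is a bound on the total area, and the best such bound for the unit square is called the *critical density*. Offline, it equals $\pi/(3+2\sqrt2)\approx0.5390$, as shown by Fekete, Morr and Scheffer [8]. Oh and Gilbert [13] reach the same value for circles that arrive over time, but their algorithm relocates circles. Online packing of circles into many bins is studied in [11].

For a single container without relocation, the critical density is unknown even if the objects are squares. Their offline value is $1/2$ by Moon and Moser [12]. The online guarantee rose from $5/16$ [10] through $11/32$ [5] to Brubach's $2/5$ [2]; see [9] for a recent account. Replacing circles by bounding squares therefore gives $\pi/10$, and this reduction can never give more than $\pi/8\approx0.3927$.

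To our knowledge, the best online bounds for circles are those of Fekete, von Höveling and Scheffer [6]. They guarantee area $0.350389$ in the unit square, and $0.375898$ if all radii are at least $0.026623$. For the $1\times b$ rectangle they guarantee $\min(0.528607\,b-0.457876,\ \pi/4)$, which is optimal for $b\ge2.36$.

### 1.1 Our Results

We improve all three bounds.

**Theorem 1.** *For every $b\ge1$, there is an online algorithm for the $1\times b$ rectangle that packs every sequence of circles of total area at most $\frac\pi4\min(0.62\,b-0.15,\ 1)$. For $b\ge1.86$, no algorithm has a larger guarantee.*

This bound exceeds that of [6] whenever the latter is below $\pi/4$. For $b=1$ it already gives $0.369$. Running the algorithm in two adjacent rectangles leads to our main result.

**Theorem 2.** *There is an online algorithm for the unit square that packs every sequence of circles of total area at most $5/12$.*

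Theorem 2 needs no assumption on the radii, and it closes more than a third of the gap between $0.350389$ and the offline value.

The algorithm of [6] sorts circles into size classes and opens separate lanes for them, so it pays for partly filled lanes of every class. Inside a lane, we use no classes. We cover each circle by a *roof* with slopes $\pm1$ and drop the next circle onto the roofs, with a small preference for the walls. A circle of radius $r$ then adds at most $6.45r^2$ to the area under the roofs, whatever sizes came before it.

We take from [6] the idea of dividing the square into lanes that are tried in a fixed order. Lowest-position rules go back to Baker, Coffman and Rivest [1]. For squares in a strip, Fekete, Kamphans and Schweer [7] charge wasted space to objects enlarged by shadows, and Rasmussen [14] places objects using a virtual height profile. Our roofs play a similar role. The proofs below use no results from these papers.

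Sections 2 and 3 describe the algorithms, and Section 4 analyzes them.

## 2 Packing into a Rectangle

### 2.1 Preliminaries for the Algorithms

The *weight* of a circle of diameter $d$ is $d^2$, so its area is $\pi/4$ times its weight. A *lane* of width $w$ and length $\ell$ is a rectangle with coordinates $[0,w]\times[0,\ell]$. Its bottom side is the *floor*, and its vertical sides are the *walls*.

Define
$$P(u)=\begin{cases}\sqrt{1-u^2},&|u|\le1/\sqrt2,\\ \sqrt2-|u|,&|u|\ge1/\sqrt2.\end{cases}$$
The *roof* of a circle $C$ with center $(x_C,y_C)$ and radius $s$ is the function
$$T_C(x)=y_C+s\,P\big((x-x_C)/s\big).$$
It is concave, $1$-Lipschitz and symmetric about $x_C$, and $C$ lies below it. The *pointed roof* $y_C+\sqrt2s-|x-x_C|$ exceeds $T_C$ only where $|x-x_C|<s/\sqrt2$. The area between the two is $\tau s^2$, where $\tau=1-\pi/4=0.21460\ldots$

The *front* $H:[0,w]\to\mathbb R$ is the maximum of $0$ and the roofs of all circles packed into the lane. It is $1$-Lipschitz. For a new circle of radius $r\le w/2$ and for $x\in[r,w-r]$, the *drop height* is
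$$h(x)=\max_{|u|\le r}\Big(H(x+u)+\sqrt{r^2-u^2}\Big).$$
With center $(x,h(x))$, the new circle lies above the front and hence overlaps no earlier circle of the lane.

### 2.2 Roofed Lane Packing (RLP)

A circle of radius $r>w/2$ is rejected. Otherwise, *Roofed Lane Packing* proceeds as follows.

- **Step (1).** Compute $Y=\min\{h(r),\ h(w-r),\ \min_xh(x)+0.32r\}$.
- **Step (2).** If $h(x)=Y$ for some $x\in\{r,w-r\}$, choose such a *wall position* $(x,Y)$ as the center. Otherwise choose $(x,Y-0.32r)$, where $x$ minimizes $h$. Ties may be broken arbitrarily.
- **Step (3).** Pack the circle there if its top is at height at most $\ell$. Otherwise reject it.

A rejection leaves the lane unchanged and available for later circles. By construction,
$$h(r)\ge Y,\qquad h(w-r)\ge Y,\qquad h\ge Y-0.32r\ \text{ on }[r,w-r].\tag{1}$$

The algorithm of Theorem 1 is RLP with $w=1$ and $\ell=b$.

## 3 Packing into the Unit Square

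Let $w_1=0.365$ and $w_2=0.635$. We divide the square into the lanes $L_1=[0,w_1]\times[0,1]$ and $L_2=[w_1,1]\times[0,1]$, of widths $w_1$ and $w_2$. Each circle is offered to $L_1$. If $L_1$ rejects it, it is offered to $L_2$. Both lanes use RLP, with the following *start rule* in place of Step (2) while $L_2$ holds fewer than two circles.

- The first circle, of diameter $d_1$, goes into the bottom left corner of $L_2$.
- If the second has diameter $d_2\le w_2-d_1$, it goes on the floor, with its center at distance $d_1+d_2/2$ from the left wall of $L_2$.
- Otherwise the second takes the right wall position, at its drop height.

A circle rejected by both lanes is *exceptional*. It goes into the top right corner of the square if its diameter exceeds $w_2$, and into the top left corner otherwise. The lanes ignore exceptional circles. We will show that at most one occurs and that it overlaps no earlier or later circle.

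## 4 Analysis of the Algorithms

We first analyze RLP and the start rule, and then prove the two theorems. Any failure would occur after finitely many circles, so we may assume that the input is finite.

### 4.1 Analysis of RLP

A lane is *regular* if every packed circle $C$, of radius $s$, satisfies
$$H(x)\ge y_C-(1+\sqrt2)s\qquad\text{for all }x\in[0,w].$$
Thus a small circle cannot form a tall peak in a regular lane.

**Lemma 1.** *A regular lane remains regular when a circle is added by RLP or is placed on the floor.*

*Proof.* The front never decreases, so only the new circle has to be checked. For a circle on the floor, the condition follows from $H\ge0$.

Since $H$ is $1$-Lipschitz, $h(x)\le H(x)+\sqrt2r$. By (1), we get $H\ge Y-(\sqrt2+0.32)r$ on $[r,w-r]$, and $H\ge Y-\sqrt2r$ at both ends of this interval. Hence $H\ge Y-(1+\sqrt2)r$ on $[0,w]$. The new center has height at most $Y$. ∎

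Consider a new circle of radius $r$. A packed circle $C$ of radius $s$ *blocks* the position $(x,y)$ if there is a *witness* $z$ with
$$|z-x|\le r\quad\text{and}\quad T_C(z)+\sqrt{r^2-(z-x)^2}\ge y.$$
We use four simple facts.

- If $h(x)\ge y>r$, then some packed circle blocks $(x,y)$.
- The witness can be chosen between $x$ and $x_C$, because projecting it onto that segment decreases neither summand.
- The largest height blocked by $C$ is a concave function of $x$ that is symmetric about $x_C$. So for fixed $y$, the blocked values of $x$, if any, form a closed interval centered at $x_C$.
- For $0\le m\le1$, the function $\sqrt{1+m^2}-m|u|$ bounds both $P(u)$ and $\sqrt{1-u^2}$ from above. So if $C$ blocks $(x,y)$, then
$$y\le y_C+\sqrt{1+m^2}\,(r+s)-m\,|x-x_C|.\tag{2}$$

For the next three lemmas, fix a regular lane and a new circle, and scale so that $r=1$ and $w\ge2$. Define the *base level* $B=Y-1.44$ and the *deficit* $e=B-H$. For a packed circle $C$, put $e_C=B-T_C$, so that $e\le e_C$.

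We want upper bounds on integrals of $e$. If $Y\le1.32$, then $e<0$ everywhere and the three lemmas are trivial. In their proofs we therefore assume $Y>1.32$. Then all positions named in (1) are blocked by packed circles.

We begin with intervals away from the walls.

**Lemma 2.** *If $[\alpha,\beta]\subseteq[1,w-1]$, then $\int_\alpha^\beta e\le0.09$.*

*Proof.* Let $y_0=Y-0.32=B+1.12$. If $C$ blocks $(x,y_0)$, call the segment $I$ between $x_C$ and $x$ a *piece* of $C$. Take a witness $z\in I$, and put $u=|z-x|$ and $\gamma=\sqrt{1-u^2}$.

Between $x_C$ and $z$ we have $e_C\le\gamma-1.12$. At distance $v$ beyond $z$ we have $e_C\le\gamma+v-1.12$. Since $u\le|I|$ and $\gamma+u/2\le\sqrt5/2<1.12$,
$$\int_Ie_C\le|I|(\gamma-1.12)+\frac{u^2}2\le|I|\Big(\gamma+\frac u2-1.12\Big)\le0.$$
Since $\gamma+u\le\sqrt2$, the positive part of $e_C$ has integral at most $(\sqrt2-1.12)^2/2<0.045$ over $I$.

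The intervals blocked at height $y_0$ cover $[\alpha,\beta]$. Take a minimal subcover and order it by centers. None of its intervals contains another, and consecutive intervals share a point lying between their centers. Cutting at these points and at the centers divides the union of the subcover into pieces.

A piece contained in $[\alpha,\beta]$ contributes at most $0$ to $\int_\alpha^\beta e$. At most two pieces are cut by $\alpha$ or $\beta$, and each contributes at most $0.045$. ∎

Next to a wall, the front can have a deeper pocket. Regularity limits its effect.

**Lemma 3.** *Suppose that $C$ blocks $(1,Y)$, and write $X=x_C$.*

*(a) Every interval $J\subseteq[0,w]\cap[0,2X]$ of length at least $2$ satisfies $\int_Je\le0.236$.*

*(b) If $0\le\alpha\le\beta$ and $X\le\beta\le w-1$, then $\int_\alpha^\beta e\le0.118$.*

*Proof.* Let $s$ be the radius of $C$, so $X\ge s$. By regularity, $e$ is bounded above on $[0,w]$ by
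$$\bar e=B-\max\{T_C,\ y_C-(1+\sqrt2)s\}.$$
This function is symmetric about $X$ and nondecreasing in $|x-X|$. We first show that
$$\int_\alpha^X\bar e\le0.118\qquad(0\le\alpha\le X).\tag{3}$$
The integral is convex in $\alpha$ and vanishes at $\alpha=X$, so it suffices to treat $\alpha=0$.

Inequality (2) with $m=1/2$ gives $Y-y_C\le\frac{\sqrt5}2(1+s)-\frac{X-1}2$. With $\eta=0.1781-0.296s$, it follows that
$$\int_0^Xe_C=X\Big(B-y_C-\sqrt2s+\frac X2\Big)+\frac\tau2s^2\le X\eta+0.108s^2.$$
The roof reaches height $y_C-(1+\sqrt2)s$ at distance $(1+2\sqrt2)s<3.83s$ from $X$. Writing $a_+=\max(a,0)$, we obtain
$$\int_0^X\bar e\le X\eta+0.108s^2-\tfrac12(X-3.83s)_+^2.$$
If $\eta\le0$, then $X\ge s$ bounds the right side by $0.1781s-0.188s^2<0.05$. If $\eta>0$, maximizing over $X$ bounds it by
$$3.83s\eta+\tfrac12\eta^2+0.108s^2\le0.016+0.63s-0.98s^2<0.118.$$
This proves (3).

Now take a witness $z$ between $1$ and $X$, and put $u=|z-1|$. Then $e_C(z)\le\sqrt{1-u^2}-1.44$. As $\sqrt{1-u^2}+u\le\sqrt2<1.44$, we have
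$$e_C(z)<-u,\qquad e_C(1)<0,\qquad e_C\le-0.44\ \text{ between $z$ and $X$}.\tag{4}$$

(a) If $X\in J$, apply (3) on both sides of $X$. Otherwise, by the symmetry of $\bar e$, it suffices to bound $\int_J\bar e$ for $J\subseteq[0,X]$. In this case $X\ge2$ and $z=1+u$. By (4) and the Lipschitz property, $\bar e(x)\le e_C(x)\le\max(1-x,-0.44)$ on $[0,X]$. This bound is nonincreasing and is negative for $x>1$. Since $|J|\ge2$,
$$\int_J\bar e\le\int_0^2\max(1-x,-0.44)\,dx=0.1568.$$

(b) If $X<1$, then $e\le e_C(1)<0$ on $[X,1]$. Together with Lemma 2, this shows that $e$ has integral at most $0.09$ over every subinterval of $[X,w-1]$, whatever the value of $X$. This settles the case $\alpha\ge X$.

For $\alpha<X$, it suffices by (3) to show that $\int_X^\beta e\le0$. By (4), $e(X+v)\le v-0.44$ for $v\ge0$. This proves the claim if $\beta\le X+0.44$. Otherwise, splitting at $X+0.44$ gives $\int_X^\beta e\le-0.44^2/2+0.09<0$. ∎

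**Lemma 4.** *Every interval $J=[\alpha,\beta]\subseteq[0,w]$ of length at least $2$ satisfies $\int_Je\le0.236$.*

*Proof.* Choose circles that block $(1,Y)$ and $(w-1,Y)$, and let $X$ and $X'$ be the $x$-coordinates of their centers. Lemma 3 applies to the first circle, and its mirror image applies to the second.

If $X\ge w/2$ or $X'\le w/2$, part (a) covers the whole lane. So assume $X<w/2<X'$. If $w/2\in J$, split $J$ there and apply part (b) to each side. Otherwise we may assume $\beta<w/2$ by symmetry. Then part (b) applies if $\beta\ge X$, and part (a) applies if $\beta<X$. ∎

We now return to the original scale. Let $W$ be the weight packed into the lane, and let $\Phi=\int_0^wH$. The *surplus* of the lane is
$$S=W-0.62\,\Phi.$$
An empty lane has surplus $0$.

**Lemma 5.** *When RLP packs a circle of radius $r$ into a regular lane, $\Phi$ grows by at most $6.45r^2$. In particular, the surplus does not decrease.*

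*Proof.* Scale to $r=1$. Let $T$ be the new roof, centered at $x_0$, and let $H$ be the old front. The set $J=\{x\in[0,w]:T(x)\ge H(x)\}$ contains $[x_0-1,x_0+1]$. Outside this range, $T$ falls with slope $1$ and $H$ is $1$-Lipschitz, so $J$ is an interval. By Lemma 4, the growth of $\Phi$ is
$$\int_J(T-B)+\int_Je\le A-\tau+0.236,$$
where $A$ is the area between the walls that lies above height $B$ and below the new pointed roof.

For a wall position, the apex lies $a=\sqrt2+1.44$ above $B$ and at distance $1$ from the wall. Hence $A\le a-\frac12+\frac{a^2}2<6.428$. For any other position, $A\le(\sqrt2+1.12)^2<6.428$. The growth is therefore less than $6.45$. The weight grows by $4$, and $0.62\cdot6.45<4$. ∎

**Lemma 6.** *Suppose that a regular lane with weight $W$ and surplus $S$ is offered a circle of diameter $d\le w$. If the top of this circle, in the position chosen by RLP, is above height $t$, then*
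$$W>S+0.62\,wt-0.7564\,wd-0.0366\,d^2,\tag{5}$$
$$W+d^2>S+0.62\,wt-0.1485\,w^2.\tag{6}$$

*Proof.* With $r=d/2$, we have $Y>t-r$. Lemma 4, applied to the whole lane, gives
$$\Phi\ge w(Y-1.44r)-0.236r^2>wt-1.22\,wd-0.059\,d^2.$$
This yields (5). Inequality (6) follows because $0.7564^2/(4\cdot0.9634)<0.1485$. ∎

### 4.2 Analysis of the Start Rule

In this subsection we use the coordinates of $L_2$. Let $C_1,C_2,\dots$ be the circles offered to $L_2$, and assume that their diameters satisfy $d_i\le w_2$.

The placement of $C_1$ is a valid choice of RLP. So is the right wall position for $C_2$: it is horizontally farthest from the center of $C_1$, and hence minimizes the drop height. By Lemma 1, $L_2$ is always regular.

**Lemma 7.** *After $C_1$ and $C_2$ have been packed, the surplus of $L_2$ is at least $0.724\min(d_1,d_2)^2$ if $d_1+d_2\le w_2$, and at least $0.052$ otherwise.*

*Proof.* Let $s=d_1/2$ and $r=d_2/2$. For a unit circle on the floor, the area between the floor and the pointed roof is $3+2\sqrt2$. If the circle touches a wall, the wall cuts off area $1$. We use $2+2\sqrt2<4.829$ and $2+2\sqrt2-\tau<4.614$.

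Suppose that $d_1+d_2\le w_2$, and let $\mu=\min(r,s)$. Both roofs have height at least $\sqrt2\mu$ at $x=d_1$. The regions below them therefore share a triangle of area $2\mu^2$ in the quadrant $x,y\ge0$. Hence $\Phi\le4.614s^2+5.614r^2-2\mu^2$, and
$$S\ge1.139s^2+0.519r^2+1.24\mu^2\ge0.724\,(2\mu)^2.$$

Now suppose that $r+s>w_2/2$. Let $Q$ be the pointed roof of $C_1$. The area between the floor and $Q$ is at most $4.829s^2$. If $C_2$ lies on the floor, it adds at most $4.614r^2$.

Otherwise $C_1$ blocks the position of $C_2$. Let $\lambda(x)=(2+\sqrt2)s-x$ be the line that agrees with $Q$ for $x\ge s$. By (2) with $m=1$, the center of $C_2$ has height at most $\lambda(w_2-r)+\sqrt2r$. For an upper bound on $\Phi$, raise it to that height. Its roof then exceeds $\lambda$ exactly to the right of $x^*=w_2-(1+\sqrt2)r$, and the area between the two on $[x^*,w_2]$ is $(2+2\sqrt2-\tau)r^2$.

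If $x^*\ge s$, the raised roof lies below $Q$ to the left of $x^*$, so $C_2$ again adds at most $4.614r^2$. If $x^*<s$, it adds at most a further $\int_0^s(\lambda-Q)=s^2$. Thus one of the following holds:
$$S\ge1.139r^2+1.006s^2\quad\text{and}\quad 2r+2s>w_2,$$
$$S\ge1.139r^2+0.386s^2\quad\text{and}\quad(1+\sqrt2)r+s>w_2.$$
Both $\frac4{1.139}+\frac4{1.006}$ and $\frac{(1+\sqrt2)^2}{1.139}+\frac1{0.386}$ are less than $7.71$. The Cauchy–Schwarz inequality gives $S\ge w_2^2/7.71>0.052$. ∎

When only a few circles reach $L_2$, we bound their heights directly.

**Lemma 8.** *Let $d_1+d_2>w_2$. Then $L_2$ accepts $C_1,\dots,C_k$ in each of the following cases:*

*(a) $k=2$ and $d_1^2+d_2^2\le0.48$;*

*(b) $k=3$ and $d_1^2+d_2^2+d_3^2\le0.445$;*

*(c) $k=4$, $d_1^2+\dots+d_4^2\le0.4$, and $d_1,\dots,d_4\ge0.28$.*

*Proof.* Put $q=\frac34w_2=0.47625$. Suppose that $C_i$ touches one wall and blocks a position of $C_j$ at the opposite wall. By (2) with $m=3/4$, this position is at most $d_i+d_j-q$ higher than the center of $C_i$.

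The center chosen for $C_3$ is no higher than its drop height at the left wall. Consequently, the tops of $C_1$, $C_2$ and $C_3$ are at most
$$d_1,\qquad\max\{d_2,\ \tfrac32(d_1+d_2)-q\},$$
$$\max\{d_1+d_3,\ \ \tfrac32(d_2+d_3)-q,\ \ \tfrac32d_1+2d_2+\tfrac32d_3-2q\},$$
respectively. We apply the Cauchy–Schwarz inequality to each expression.

For (a), we have $\sqrt{4.5\cdot0.48}-q<1$. For (b), we also have $\sqrt{2\cdot0.445}<1$ and $\sqrt{8.5\cdot0.445}-2q<1$.

For (c), the top of $C_4$ exceeds the highest earlier top by at most $d_4$, so we add $d_4$ to each expression. Any three of the four circles weigh at most $0.4-0.28^2=0.3216$. The resulting bounds $\sqrt{3\cdot0.3216}$, $\sqrt{5.5\cdot0.3216}-q$ and $\sqrt{9.5\cdot0.4}-2q$ are all less than $1$. ∎

### 4.3 Analysis of Packing Circles into a Rectangle

*Proof of Theorem 1.* The total weight is at most $\min(0.62b-0.15,\,1)$, so every diameter is at most $1$. By Lemmas 1 and 5, the lane stays regular and its surplus stays nonnegative. If RLP rejected a circle, then (6) with $w=1$ and $t=b$ would give a total weight above $0.62b-0.1485$, a contradiction.

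For $b\ge1.86$, the guaranteed area is $\pi/4$. A single circle of any larger area does not fit. ∎

### 4.4 Analysis of Packing Circles into the Unit Square

The proof balances two effects. If $L_1$ rejects a small circle, then $L_1$ is nearly full. If it rejects only larger circles, then the start rule gives $L_2$ a larger surplus.

*Proof of Theorem 2.* The total weight is at most $5/(3\pi)<\sigma:=0.5306$. Over the entire sequence, let $W_1$ be the weight accepted by $L_1$, and let $W_2$ be the weight of the circles $C_1,C_2,\dots$ offered to $L_2$. Then $W_1+W_2<\sigma$. Lane $L_1$ is always regular and has nonnegative surplus.

**Case 1: $L_1$ rejects some circle of diameter at most $w_1$.** We show that no circle is exceptional.

Let $p=\min_id_i\le w_1$. Applying (5) with $t=1$ to the rejection of a circle of diameter $p$ gives
$$W_1>0.2263-0.2761p-0.0366p^2,\tag{7}$$
and hence
$$W_2<0.3043+0.2761p+0.0366p^2<0.41.\tag{8}$$
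The first inequality in (8) also gives $W_2-p^2<0.33<w_2^2$. So all $d_i$ are at most $w_2$, and Section 4.2 applies. Lane $L_2$ accepts $C_1$. If $C_2$ exists, it is accepted too, either on the floor or by Lemma 8(a). We may therefore assume that at least three circles are offered.

Suppose first that $d_1+d_2>w_2$ and $p\ge0.28$. Then (8) gives $W_2<5p^2$, so at most four circles are offered. If there are three, Lemma 8(b) applies. If there are four, then $4p^2<0.41$, so $p<0.321$ and (8) gives $W_2<0.4$. Then Lemma 8(c) applies.

Otherwise, by Lemmas 5 and 7, the surplus $S$ of $L_2$ satisfies one of the following from $C_2$ onwards:

- $S\ge0.724p^2$;
- $S\ge0.052$, and $p<0.28$.

If $L_2$ rejected a circle, then (6) would give $W_2>S+0.3338$. Adding (7),
$$W_1+W_2>0.5601-0.2761p-0.0366p^2+S.$$
Under the first alternative, the right side is at least
$$0.5601-\frac{0.2761^2}{4\cdot0.6874}>0.532.$$
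Under the second, it is at least
$$0.5601-0.2761\cdot0.28-0.0366\cdot0.28^2+0.052>0.531.$$
Both contradict $W_1+W_2<\sigma$.

**Case 2: $L_1$ accepts every circle of diameter at most $w_1$.** Now every $d_i$ exceeds $w_1$. Since $4w_1^2>\sigma$, at most three circles are offered to $L_2$. Moreover, if any circle of $L_1$ ever reaches above a height $t$, then (6) gives
$$W_1>0.2263\,t-0.0198.\tag{9}$$

*Case 2a: some circle has diameter $D>w_2$.* Since $w_1^2+w_2^2>\sigma$, it is the only circle offered to $L_2$. It has $D<0.73$ and goes into the top right corner. Its intersection with $L_1$ is a cap whose chord has half-length $v=\sqrt{w_2(D-w_2)}$. This cap lies at or above height $t=1-D/2-v$.

Suppose that a circle of $L_1$ reaches above $t$. Using (9), $D=w_2+v^2/w_2$ and $D^2\ge w_2^2+2v^2$, we get
$$W_1+D^2>0.5378-0.2263v+1.82v^2\ge0.5378-\frac{0.2263^2}{7.28}>0.5307.$$
This exceeds $\sigma$. Hence the exceptional circle overlaps nothing.

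*Case 2b: all diameters are at most $w_2$.* If $L_2$ rejects nothing, we are done. Otherwise let $C_k$ be the first circle it rejects. Then $k\in\{2,3\}$ and $d_1+d_2>2w_1>w_2$. Put $D=d_k$ and $V=d_1^2+\dots+d_k^2$.

By Lemma 8, $V>0.48$ if $k=2$, and $V>0.445$ if $k=3$. In both cases $V+w_1^2>\sigma$, so no further circle is offered to $L_2$. Thus $C_k$ is the only exceptional circle, and it lies in $[0,D]\times[1-D,1]$.

Suppose that a circle of $L_1$ reaches above height $1-D$. By (9), the total weight then exceeds $V+0.2065-0.2263D$. For $k=2$, we have $D\le w_2$, and this expression exceeds $0.54$. For $k=3$, we have $D^2<\sigma-2w_1^2$, so $D<0.52$ and the expression exceeds $0.533$. Both are impossible, so $C_k$ avoids all circles of $L_1$.

It remains to check the circles of $L_2$. Let $k=3$. For $i=1,2$ we have $d_i^2+D^2<\sigma-w_1^2<1/2$, and hence $d_i+D<1$. Since $C_1$ touches the bottom side of the square and $C_2$ touches its right side, neither meets $C_3$.

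Let $k=2$. The sum of the two radii is $u=(d_1+D)/2\le\sqrt{\sigma/2}<0.52$. The centers differ vertically by $1-u$, and horizontally by $w_1+d_1/2-D/2\ge0.23$. Since
$$0.23^2+(1-u)^2-u^2=1.0529-2u>0,$$
the two circles are disjoint. ∎

## 5 Conclusion

The online critical density for circles in a square lies between $5/12$ and $\pi/(3+2\sqrt2)$. For $1\times b$ rectangles with $b\ge1.86$, the online and offline area guarantees coincide. We do not know whether they also coincide for the square, or what the smallest aspect ratio with this property is.
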